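\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\B{\mathbb{B}}
\def\U{\mathcal{U}}
\def\card{\#}
\def\Lbd{\Lambda}
\def\udB{\overline{\dim}_B}
\def\h{h_{\mathrm{c}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Critical exponent, dimension and entropy via finite covers]
{Critical exponent, dimension of the limit set and convex core entropy
via finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Falk and Matsuzaki
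that compares the critical exponent and the convex core entropy of a
non-elementary Kleinian group with the Hausdorff and upper box-counting
dimensions of its limit set. The lower bound for the Hausdorff dimension,
usually taken from the work of Bishop and Jones, is obtained by double
counting in a finite cover. No Cantor set, free semigroup or measure on
the limit set is constructed.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper concerns four ways of measuring the size of a Kleinian group $G$
acting on the ball $\B^{n+1}$. Two of them are exponential growth rates:
the critical exponent $\delta$ counts orbit points, and the convex core
entropy $\h$ measures volume near the convex hull of the limit set $\Lbd(G)$.
The other two are the Hausdorff dimension $\dim_H$ and the upper box-counting
dimension $\udB$ of $\Lbd(G)$. Our aim is a simple proof of the following
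theorem of Falk and Matsuzaki \cite[Theorem~1]{fm15}, which appears below
in two parts, as Theorems~\ref{entropy} and~\ref{exponent}.

\begin{theorem*}
\label{main}
Every non-elementary Kleinian group satisfies
$$
\delta \leq \dim_H \leq \h = \udB.
$$
The relations $\dim_H \leq \h = \udB$ hold more generally for every closed
subset of $\S^n$ with at least two points.
\end{theorem*}

The dimension $n \geq 1$ is arbitrary, and the group may be infinitely
generated and contain elliptic or parabolic elements. Sets with fewer than
two points are left out only because their convex hull is empty.

The hardest part is the first inequality, which \cite{fm15} quotes from
Bishop and Jones \cite{bj97}. Their proof selects well separated families of
orbit points and iterates them to obtain a Cantor set. It then puts a measure
on this set and estimates the measure of an arbitrary ball. The construction
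has been clarified and generalised in \cite{pau97}, \cite{str04} and
\cite{dsu17}, and Mercat \cite{mer16} obtains the Cantor set from a Schottky
subsemigroup of large critical exponent. These arguments also show that the
conical limit set has dimension $\delta$, a fact which is not part of
Theorem~\ref{main} and which we do not reprove. Direct counting has been used
for the weaker inequality $\delta \leq \udB$ by Bishop \cite{bis96},
Fraser \cite{fra21}, and Feng and Fraser \cite{ff24}.

We show that direct counting already gives $\delta \leq \dim_H$. The shadows
of the orbit points at distance about $R$ from the origin have bounded
overlap, and two copies of any one shadow, magnified by about $e^R$, cover
the limit set. Thus a fine cover of the limit set produces a new cover for
each shadow. If the original cover is nearly optimal, the new ones cannot be
much cheaper, and this bounds the number of shadows. To keep the optimal cost
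positive, we add a small constant to the cost of each covering set.
This step is Lemma~\ref{counting}, and it replaces the whole construction
described above.

The ingredients have well-known sources. Counting shadows of bounded overlap
is Sullivan's argument \cite{sul79}, in which a conformal measure plays the
role of our cover. Using finitely many group elements to avoid a small
exceptional disc is a step in \cite{bj97}. Estimating dimension by magnifying
small pieces of a set is the implicit method of McLaughlin \cite{mcl87} and
Falconer \cite{fal89}, and cutting covers off at a small scale is a familiar
device (see e.g. \cite{ffk20}). What appears to be new is that they combine
into a proof of $\delta \leq \dim_H$ with neither a measure nor an iteration.

The equality $\h=\udB$ is proved in \cite{fm15} by passing from volume to a
uniformly distributed set, and from there to dyadic cubes. We go directly
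from volume to separated subsets of the sphere, by joining their points to
the origin. Comparisons of this kind are known; see Cavallucci
\cite[Proposition~6.9]{cav21} for a class of Gromov hyperbolic spaces, and
also \cite{ff24}. For this half of the theorem we claim only brevity.

Finite covers also give a short proof of the criterion for $\dim_H=\h$ in
\cite[Theorem~7]{fm15}, restated as Theorem~\ref{bounded} below. It is not
needed for Theorem~\ref{main}.

\begin{theorem*}
If the convex hull of a closed set $\Lbd \subset \S^n$ contains a uniformly
distributed set $X$ of bounded type, then $\Lbd$ has positive Hausdorff
measure in dimension $\Delta(X)$, the critical exponent of $X$. Moreover,
$\dim_H(\Lbd)=\h(\Lbd)=\dim_B(\Lbd)$.
\end{theorem*}

The original proof develops Patterson measures and a shadow lemma for $X$.
Ours is one recursive inequality for the counting function of $X$, again in
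the spirit of \cite{mcl87} and \cite{fal89}.

\section{Preliminaries}

We write $d$ for the metric of curvature $-1$ on the Poincar\'e ball
$\B^{n+1}$, $o$ for the origin, $B_R(z)$ for the closed hyperbolic ball of
radius $R$ about $z$, and $v(R)$ for its volume. Distances and diameters on
$\S^n$ are those of $\R^{n+1}$.

For $\xi \in \S^n$ and $t \in \R$ put $\xi_t=\tanh(t/2)\,\xi$, so that
$t \mapsto \xi_t$ is the unit speed geodesic through $o$ towards $\xi$.
The hyperbolic law of cosines gives, for $t \geq 0$,
\begin{equation}
\label{rays}
2\sinh\frac{d(\xi_t,\eta_t)}{2}=|\xi-\eta|\sinh t,
\quad\text{and hence}\quad
d(\xi_t,\eta_t) \leq e^t|\xi-\eta|.
\end{equation}

Let $\Pi(\xi,t)$ be the closed half-space that faces $\xi$ and whose boundary
crosses this geodesic orthogonally at $\xi_t$. Let $D(\xi,t) \subset \S^n$ be
its closed disc at infinity. In the Klein model both are given by the linear
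inequality $\langle x,\xi\rangle \geq \tanh t$.
Since $2-2\tanh t \leq 4e^{-2t}$, we get
\begin{equation}
\label{disc}
|\xi-\eta| \leq 2e^{-t} \quad\text{for all } \eta \in D(\xi,t).
\end{equation}

An isometry $g$ of $\B^{n+1}$ acts on $\S^n$ with
$|g(\xi)-g(\eta)|^2=|g'(\xi)||g'(\eta)||\xi-\eta|^2$, where
$|g'(\xi)|=(1-|a|^2)/|\xi-a|^2$ and $a=g^{-1}(o)$
(see \cite[Chapter~1]{nic89}). As $|g'(\xi)| \leq (1+|a|)/(1-|a|)$,
\begin{equation}
\label{lipschitz}
|g(\xi)-g(\eta)| \leq e^{d(o,g(o))}|\xi-\eta|.
\end{equation}

Let $\Lbd \subset \S^n$ be closed, with at least two points. Its
\emph{convex hull} $H(\Lbd)$ is the smallest convex set containing every
geodesic with both ends in $\Lbd$, and $H_\varepsilon(\Lbd)$ is the
$\varepsilon$-neighbourhood of $H(\Lbd)$. In the Klein model, $H(\Lbd)$ is the
part of the Euclidean convex hull of $\Lbd$ inside the open ball. So it
contains the ray from any of its points to any point of $\Lbd$, and
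$\Pi(\xi,t)$ can meet $H(\Lbd)$ only if $D(\xi,t)$ meets $\Lbd$.
Since $B_\varepsilon(\xi_t) \subset \Pi(\xi,t-\varepsilon)$, it follows from
\eqref{disc} that
\begin{equation}
\label{hull}
\xi_t \in H_\varepsilon(\Lbd) \quad\Longrightarrow\quad
|\xi-\eta| \leq 2e^{\varepsilon-t} \text{ for some } \eta \in \Lbd.
\end{equation}

If $N(R)$ denotes the largest cardinality of a subset of $\Lbd$ with mutual
distances at least $e^{-R}$, then
$$
\udB(\Lbd)=\limsup_{R \to \infty}\frac{\log N(R)}{R}.
$$
The lower limit is $\underline{\dim}_B(\Lbd)$, and we write $\dim_B(\Lbd)$
when the two agree. One always has
$\dim_H \leq \underline{\dim}_B \leq \udB$ (see \cite{fal90}). If $s>0$ and
the $s$-dimensional Hausdorff measure of $\Lbd$ vanishes, then by compactness
$\Lbd$ has \emph{finite} covers $\U$, by open balls centred in $\Lbd$, with
$\sum_{U \in \U}(\diam U)^s$ arbitrarily small.

A \emph{Kleinian group} $G$ is a discrete group of orientation preserving
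isometries of $\B^{n+1}$; thus $\{g \in G : d(o,g(o)) \leq R\}$ is finite for
every $R$. Its \emph{limit set} $\Lbd(G)=\overline{G(o)} \cap \S^n$ is closed
and $G$-invariant, and its \emph{critical exponent} is
$$
\delta(G)=\inf\Big\{s>0 : \sum_{g \in G}e^{-s\,d(o,g(o))}<\infty\Big\}.
$$
The group is \emph{non-elementary} if $\card\Lbd(G)>2$. We use this
hypothesis only through the textbook fact that no point of $\S^n$ is then
fixed by all of $G$ (see \cite[Chapters~5 and~12]{rat94}).

\section{Convex core entropy and box-counting dimension}

\begin{definition}[\cite{fm15}]
Fix $\varepsilon>0$. The \emph{convex core entropy} of $\Lbd$ is
$$
\h(\Lbd)=\limsup_{R \to \infty}\frac{\log V(R)}{R},
\quad\text{where}\quad
V(R)=\vol\,(B_R(o) \cap H_\varepsilon(\Lbd)).
$$
\end{definition}

By the triangle inequality, any other centre in place of $o$ gives the same
value. That $\varepsilon$ does not matter either follows from the next theorem.

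\begin{theorem}
\label{entropy}
Every closed set $\Lbd \subset \S^n$ with at least two points satisfies
$$
\dim_H(\Lbd) \leq \udB(\Lbd)=\h(\Lbd).
$$
\end{theorem}

\begin{proof}
Only the equality needs proof. Isometries preserve $\h$, and they preserve
$\udB$ by \eqref{lipschitz}, so we may assume that $o \in H(\Lbd)$.
Let $R \geq 1$, and let $E \subset \Lbd$ consist of $N(R)$ points with mutual
distances at least $e^{-R}$.

The points $\eta_R$, $\eta \in E$, lie in $H(\Lbd)$. By \eqref{rays} they are
more than $2/5$ apart, because $e^{-R}\sinh R>2\sinh(1/5)$. The balls of
radius $\varepsilon'=\min\{\varepsilon,1/5\}$ about them are therefore
disjoint, and
$$
V(R+1) \geq v(\varepsilon')\,N(R).
$$

Now let $\xi_t \in H_\varepsilon(\Lbd)$ with $0 \leq t \leq R$. By
\eqref{hull} and the maximality of $E$, some $\eta \in E$ satisfies
$|\xi-\eta| \leq 2e^{\varepsilon-t}+e^{-R} \leq 3e^{\varepsilon-t}$.
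Then $d(\xi_t,\eta_t) \leq 3e^\varepsilon$ by \eqref{rays}. So the balls of
radius $3e^\varepsilon+1$ about the points $\eta_j$, with $\eta \in E$ and
$j=0,1,\ldots,\lfloor R \rfloor$, cover $B_R(o) \cap H_\varepsilon(\Lbd)$, and
$$
V(R) \leq v(3e^\varepsilon+1)\,(R+1)\,N(R).
$$
Hence $V$ and $N$ have the same upper exponential growth rate.
\end{proof}

\section{Critical exponent and Hausdorff dimension}

We begin with the counting argument, which involves no hyperbolic geometry.

\begin{lemma}
\label{counting}
Let $S_1,\ldots,S_k$ be subsets of a non-empty closed set $\Lbd \subset \S^n$.
Suppose that $\lambda \geq 1$, $K \geq 1$ and $r>0$ are such that
\begin{itemize}
\item[(i)] for each $i$, the images of two $\lambda$-Lipschitz maps
$S_i \to \Lbd$ cover $\Lbd$;
\item[(ii)] every set of diameter less than $r$ meets $S_i$ for at most $K$
indices $i$.
\end{itemize}
Then $k \leq 2K\lambda^{\dim_H(\Lbd)}$.
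\end{lemma}

\begin{proof}
Let $s>\dim_H(\Lbd)$. For $\tau>0$, define the cost of a finite family $\U$
of non-empty subsets of $\Lbd$ by
$$
w(\U)=\sum_{U \in \U}\big(\tau+(\diam U)^s\big),
$$
and let $w_0$ be the infimum of the costs of all finite covers of $\Lbd$.
Some finite cover has $\sum(\diam U)^s<r^s$, so we can fix $\tau$ so small
that $w_0<r^s$. Also $w_0 \geq \tau>0$.

Take any finite cover $\U$ of $\Lbd$ with $w(\U)<r^s$, and let $\U_i$ consist
of those members that meet $S_i$. The images of the sets $U \cap S_i$,
$U \in \U_i$, under the two maps in (i) form a cover of $\Lbd$.
As $\lambda \geq 1$, this gives $w_0 \leq 2\lambda^s w(\U_i)$. Every member of
$\U$ has diameter less than $r$, and so belongs to $\U_i$ for at most $K$
indices $i$. Therefore
$$
k\,w_0 \leq 2\lambda^s\sum_{i=1}^k w(\U_i) \leq 2K\lambda^s\,w(\U).
$$
Take the infimum over $\U$, divide by $w_0$, and let $s$ decrease to
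$\dim_H(\Lbd)$.
\end{proof}

\begin{remark*}
With $\tau=0$, the number $w_0$ would be the $s$-dimensional Hausdorff content
of $\Lbd$, which is zero. The only purpose of $\tau$ is to permit the final
division. It depends on $r$ and $s$, but does not appear in the resulting bound.
\end{remark*}

\begin{theorem}
\label{exponent}
Every non-elementary Kleinian group $G$ satisfies
$$
\delta(G) \leq \dim_H(\Lbd(G)).
$$
\end{theorem}

\begin{proof}
Write $\Lbd=\Lbd(G)$. Each point of $\S^n$ is moved by some element of $G$.
By compactness there are a finite set $F \subset G$ and $c>0$ such that
$\max_{f \in F}|f(\zeta)-\zeta| \geq c$ for all $\zeta \in \S^n$.
Let $L \geq 1$ be a common Lipschitz constant on $\S^n$ for the elements of
$F$, and fix $\ell>0$ with $2(L+1)e^{-\ell}<c$. By \eqref{disc}, each disc
$D=D(\zeta,\ell)$ is disjoint from $f(D)$ for some $f \in F$, and then
\begin{equation}
\label{two}
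\Lbd=(\Lbd \setminus D) \cup f(\Lbd \setminus D).
\end{equation}

For $R \geq 0$ let $G_R=\{g \in G : R \leq d(o,g(o))<R+1\}$. For $g \in G_R$,
write $g(o)=\xi_t$ with $t=d(o,g(o))$, and define the shadow
$$
S_g=\Lbd \cap D(\xi,t-\ell).
$$
We check the hypotheses of Lemma~\ref{counting} for the family
$(S_g)_{g \in G_R}$.

(i) The closed half-space opposite to $\Pi(\xi,t-\ell)$ is at distance $\ell$
from $g(o)$. Its image under $g^{-1}$ is at distance $\ell$ from $o$, and so
equals $\Pi(\zeta,\ell)$ for some $\zeta$. Hence $g^{-1}(S_g)$ contains
$\Lbd \setminus D(\zeta,\ell)$, and \eqref{two} gives
$$
\Lbd=g^{-1}(S_g) \cup fg^{-1}(S_g)
$$
for some $f \in F$. By \eqref{lipschitz}, both maps are $\lambda$-Lipschitz
with $\lambda=Le^{R+1}$.

(ii) Suppose that a set of diameter less than $r=e^{-R}$ meets both $S_g$ and
$S_\gamma$, where $g(o)=\xi_t$ and $\gamma(o)=\eta_u$. Then
$|\xi-\eta| \leq (4e^\ell+1)e^{-R}$ by \eqref{disc}, and \eqref{rays} yields
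$$
d(o,g^{-1}\gamma(o))=d(\xi_t,\eta_u) \leq d(\xi_R,\eta_R)+2 \leq 4e^\ell+3.
$$
For a given $g$ there are thus at most $K$ choices of $\gamma$, where $K$ is
the number of elements of $G$ that move $o$ by at most $4e^\ell+3$.

The lemma now gives
$$
\card G_R \leq 2K\,(Le^{R+1})^{\dim_H(\Lbd)},
$$
with $K$ and $L$ independent of $R$. Hence
$\sum_{g \in G}e^{-s\,d(o,g(o))} \leq \sum_{R=0}^\infty e^{-sR}\,\card G_R$
is finite for every $s>\dim_H(\Lbd)$.
\end{proof}

Theorems~\ref{entropy} and~\ref{exponent} together prove Theorem~\ref{main}.

\section{Uniformly distributed sets of bounded type}

\begin{definition}[\cite{fm15}]
A set $X \subset H(\Lbd)$ is \emph{uniformly distributed} if the distances
between its points are bounded away from zero and the balls $B_M(x)$,
$x \in X$, cover $H(\Lbd)$ for some $M<\infty$.
Put $\nu(R)=\card(X \cap B_R(o))$, so that $\nu(R)=0$ for $R<0$.
The \emph{critical exponent} of $X$ is
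$$
\Delta(X)=\limsup_{R \to \infty}\frac{\log \nu(R)}{R},
$$
which is also the exponent of convergence of $\sum_{x \in X}e^{-s\,d(o,x)}$.
The set $X$ is of \emph{bounded type} if $o \in X$ and there is $\rho \geq 1$
with $\card(X \cap B_R(x)) \leq \rho\,\nu(R)$ for all $x \in X$ and all $R$.
\end{definition}

\begin{theorem}
\label{bounded}
Let $X \subset H(\Lbd)$ be uniformly distributed and of bounded type, and put
$\Delta=\Delta(X)$. Then $\Lbd$ has positive $\Delta$-dimensional Hausdorff
measure, and
$$
\dim_H(\Lbd)=\Delta=\h(\Lbd)=\dim_B(\Lbd).
$$
\end{theorem}

\begin{proof}
Suppose that the measure is zero. Then $\Delta>0$, since $\Lbd$ is not empty.
We can cover $\Lbd$ by finitely many sets
$U_j=\{\xi \in \S^n : |\xi-\eta^j|<e^{-t_j}\}$, with $\eta^j \in \Lbd$, so that
$$
\rho\sum_j e^{-\Delta u_j}<1, \quad\text{where } u_j=t_j-M-1.
$$
In particular all $u_j$ are positive. By continuity there is $s \in (0,\Delta)$
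with $q=\rho\sum_j e^{-su_j}<1$. For each $j$, choose $x_j \in X$ within
distance $M$ of $\eta^j_{t_j} \in H(\Lbd)$.

The union of the $U_j$ is a neighbourhood of $\Lbd$. So by \eqref{hull}, with
a finite number $b$ of exceptions, every point $x=\xi_t$ of $X$ satisfies
$\xi \in U_j$ and $t \geq t_j$ for some $j$. Passing from $x$ to $x_j$ by way
of $\xi_{t_j}$ and $\eta^j_{t_j}$, and using \eqref{rays}, we find
$$
d(x,x_j) \leq (t-t_j)+1+M=d(o,x)-u_j.
$$
As $X$ is of bounded type, it follows that
$$
\nu(R) \leq b+\rho\sum_j \nu(R-u_j).
$$
For each $T \geq 0$, the finite number
$A=\sup_{0 \leq R \leq T}e^{-sR}\nu(R)$ therefore satisfies $A \leq b+qA$.
Thus $\nu(T) \leq be^{sT}/(1-q)$ for all $T \geq 0$, which contradicts
$s<\Delta$.

This proves that the measure is positive, and so $\Delta \leq \dim_H(\Lbd)$.
The balls $B_{M+\varepsilon}(x)$, $x \in X$, cover $H_\varepsilon(\Lbd)$,
whence $V(R) \leq v(M+\varepsilon)\,\nu(R+M+\varepsilon)$ and
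$\h(\Lbd) \leq \Delta$. With Theorem~\ref{entropy} we conclude that
\[
\Delta \leq \dim_H(\Lbd) \leq \underline{\dim}_B(\Lbd) \leq \udB(\Lbd)
=\h(\Lbd) \leq \Delta. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{bis96}
C.~J. Bishop, \emph{Minkowski dimension and the Poincar\'e exponent},
Michigan Math. J. \textbf{43} (1996), 231--246.

\bibitem{bj97}
C.~J. Bishop and P.~W. Jones, \emph{Hausdorff dimension and Kleinian groups},
Acta Math. \textbf{179} (1997), 1--39.

\bibitem{cav21}
N. Cavallucci, \emph{Entropies of non positively curved metric spaces},
arXiv:2102.07502.

\bibitem{dsu17}
T. Das, D. Simmons and M. Urba\'nski, \emph{Geometry and dynamics in Gromov
hyperbolic metric spaces}, Math. Surveys Monogr. 218, Amer. Math. Soc., 2017.

\bibitem{fal89}
K.~J. Falconer, \emph{Dimensions and measures of quasi self-similar sets},
Proc. Amer. Math. Soc. \textbf{106} (1989), 543--554.

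\bibitem{fal90}
K.~J. Falconer, \emph{Fractal geometry: mathematical foundations and
applications}, Wiley, 1990.

\bibitem{ffk20}
K.~J. Falconer, J.~M. Fraser and T. Kempton, \emph{Intermediate dimensions},
Math. Z. \textbf{296} (2020), 813--830.

\bibitem{fm15}
K. Falk and K. Matsuzaki, \emph{The critical exponent, the Hausdorff dimension
of the limit set and the convex core entropy of a Kleinian group},
Conform. Geom. Dyn. \textbf{19} (2015), 159--196; arXiv:1106.4409.

\bibitem{ff24}
T. Feng and J.~M. Fraser, \emph{Critical exponents and dimension for
generalised limit sets}, arXiv:2406.19252.

\bibitem{fra21}
J.~M. Fraser, \emph{The Poincar\'e exponent and the dimensions of Kleinian
limit sets}, arXiv:2108.05408.

\bibitem{mcl87}
J. McLaughlin, \emph{A note on Hausdorff measures of quasi-self-similar sets},
Proc. Amer. Math. Soc. \textbf{100} (1987), 183--186.

\bibitem{mer16}
P. Mercat, \emph{Entropy of isometries semi-groups of hyperbolic space}
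(in French), arXiv:1602.07809.

\bibitem{nic89}
P.~J. Nicholls, \emph{The ergodic theory of discrete groups},
London Math. Soc. Lecture Note Ser. 143, Cambridge Univ. Press, 1989.

\bibitem{pau97}
F. Paulin, \emph{On the critical exponent of a discrete group of hyperbolic
isometries}, Differential Geom. Appl. \textbf{7} (1997), 231--236.

\bibitem{rat94}
J.~G. Ratcliffe, \emph{Foundations of hyperbolic manifolds},
Grad. Texts in Math. 149, Springer, 1994.

\bibitem{str04}
B.~O. Stratmann, \emph{The exponent of convergence of Kleinian groups; on a
theorem of Bishop and Jones}, in: Fractal geometry and stochastics III,
Progr. Probab. 57, Birkh\"auser, 2004, 93--107.

\bibitem{sul79}
D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic
motions}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{50} (1979), 171--202.

\end{thebibliography}

\end{document}
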